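\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\tw}{tw}
\newcommand{\mf}{\mathfrak}
\newcommand{\mca}{\mathcal}
\newcommand{\poi}{\mathbb{N}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) \emph{#1}}\par\medskip}

\title{Complete bipartite induced minors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chudnovsky, Hajebi and Spirkl determined which induced subgraphs are forced by a large complete bipartite induced minor: a complete bipartite graph, a subdivided wall, the line graph of a subdivided wall, or an ample constellation that is either interrupted or zigzagged.

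We give a short proof of their theorem. One lemma about a single branch set, proved from Ramsey's theorem alone, replaces four of the five stages of the original argument. The proof also lowers the zigzag parameter from $2r^2$ to $r$, where $r$ is the size of the wall.
\end{abstract}

\maketitle

\section{Introduction}

We write $\poi=\{1,2,\ldots\}$ and $\poi_k=\{1,\ldots,k\}$. All graphs are finite and simple, and we do not distinguish between a set of vertices and the subgraph it induces. A \textit{path in} a graph $G$ always means an induced path, possibly with only one vertex. For disjoint $X,Y\subseteq V(G)$, we say that $X$ \textit{sees} $Y$ if some edge joins $X$ to $Y$; otherwise $X$ \textit{misses} $Y$. An \textit{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges.

For $r\geq 2$, the \textit{wall} $W_{r\times r}$ is obtained from the grid on $\poi_r\times\poi_{2r}$ by deleting the edge between $(i,j)$ and $(i+1,j)$ whenever $i+j$ is odd, and then deleting the two vertices of degree one. Its minimum degree is two. We let $W_{1\times1}$ be a single vertex. Walls are the subgraphs responsible for large treewidth (denoted by $\tw$; see \cite{diestel}):

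\begin{theorem}[Robertson and Seymour \cite{GMV}]\label{thm:grid}
For each $r\in\poi$ there exists $f_{\ref{thm:grid}}(r)\in\poi$ such that every graph of treewidth at least $f_{\ref{thm:grid}}(r)$ contains a subdivision of $W_{r\times r}$ as a subgraph.
\end{theorem}

For induced subgraphs there are further obstructions. Two of them, the graphs of Pohoata \cite{pohoata} and Davies \cite{davies} and the ``occultations'' \cite{tw9,deathstar}, owe their treewidth to a complete bipartite induced minor. This suggests:

\begin{question}\label{q:main}
Which induced subgraphs must appear in a graph that has a large complete bipartite induced minor?
\end{question}

Chudnovsky, Hajebi and Spirkl \cite{CHS} answered this question in terms of constellations. An \textit{$(s,l)$-constellation} is a graph $\mf c$ with a stable set $S_{\mf c}$ of $s$ vertices such that $\mf c\setminus S_{\mf c}$ has exactly $l$ components, each of which is a path that sees every vertex of $S_{\mf c}$. The set of these paths is denoted by $\mca L_{\mf c}$. A constellation \textit{in $G$} is one that is an induced subgraph of $G$. The first half of their answer is:

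\begin{theorem}[Chudnovsky, Hajebi and Spirkl \cite{CHS}]\label{thm:first}
For all $l,r,s\in\poi$ there exists $f_{\ref{thm:first}}=f_{\ref{thm:first}}(l,r,s)\in\poi$ such that, if $K_{f_{\ref{thm:first}},f_{\ref{thm:first}}}$ is an induced minor of a graph $G$, then $W_{r\times r}$ is an induced minor of $G$ or there is an $(s,l)$-constellation in $G$.
\end{theorem}

The second half, Theorem~\ref{thm:second} below, reduces large constellations to two special kinds. Together they give the main result of \cite{CHS}, which is Theorem~\ref{thm:main} below. These results have been applied to pathwidth \cite{tw18,polypw}, to excluded induced minors \cite{BDH,CCEL,HJ} and to minimal classes of unbounded treewidth \cite{boundary}, but we know of no proof other than the original one. Our purpose is to give a much shorter proof of all three.

\section{Two kinds of constellations and the main result}\label{sec:statement}

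The terminology of this section is taken from \cite{CHS}. Let $\mf c$ be a constellation. A \textit{$\mf c$-route} is a path in $\mf c$ that joins two distinct vertices of $S_{\mf c}$ and has its interior in a member of $\mca L_{\mf c}$. For $d,q\in\poi$, the constellation $\mf c$ is
\begin{itemize}
\item \textit{$d$-ample} if every $\mf c$-route has more than $d+1$ edges;
\item \textit{interrupted} if $S_{\mf c}$ can be enumerated as $x_1,\ldots,x_s$ so that, whenever $i<j<k$, the vertex $x_k$ has a neighbor in every $\mf c$-route from $x_i$ to $x_j$;
\item \textit{$q$-zigzagged} if $S_{\mf c}$ can be enumerated as $x_1,\ldots,x_s$ so that, whenever $i<j$, every $\mf c$-route from $x_i$ to $x_j$ misses fewer than $q$ of $x_{i+1},\ldots,x_{j-1}$.
\end{itemize}
A constellation $\mf b$ \textit{sits in} $\mf c$ if it is an induced subgraph of $\mf c$, $S_{\mf b}\subseteq S_{\mf c}$, and the members of $\mca L_{\mf b}$ are subpaths of distinct members of $\mca L_{\mf c}$. A subdivision is \textit{proper} if every edge is subdivided at least once.

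\begin{theorem}[Chudnovsky, Hajebi and Spirkl \cite{CHS}]\label{thm:second}
For all $d,l,l',r,s,s',t\in\poi$ there exists $f_{\ref{thm:second}}=f_{\ref{thm:second}}(d,l,l',r,s,s',t)\in\poi$ such that every $(f_{\ref{thm:second}},f_{\ref{thm:second}})$-constellation $\mf c$ satisfies one of the following.
\begin{enumerate}[\rm (a)]
\item $K_{r,r}$ or a proper subdivision of $K_{2t+2}$ is an induced subgraph of $\mf c$.
\item Some $d$-ample interrupted $(s,l)$-constellation sits in $\mf c$.
\item Some $d$-ample $2t$-zigzagged $(s',l')$-constellation sits in $\mf c$.
\end{enumerate}
\end{theorem}

Here is the main result. It appears in \cite[Theorem 2.3]{CHS} with the weaker conclusion ``$2r^2$-zigzagged'' in (c).

\begin{theorem}\label{thm:main}
For all $d,l,l',r,s,s'\in\poi$ there exists $f_{\ref{thm:main}}=f_{\ref{thm:main}}(d,l,l',r,s,s')\in\poi$ such that every graph $G$ with $K_{f_{\ref{thm:main}},f_{\ref{thm:main}}}$ as an induced minor has one of the following as an induced subgraph.
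\begin{enumerate}[\rm (a)]
\item $K_{r,r}$, a subdivision of $W_{r\times r}$, or the line graph of a subdivision of $W_{r\times r}$.
\item A $d$-ample interrupted $(s,l)$-constellation.
\item A $d$-ample $r$-zigzagged $(s',l')$-constellation.
\end{enumerate}
\end{theorem}

The original proof \cite[Sections 5--9]{CHS} has five stages.
\begin{enumerate}[\rm (i)]
\item Branch sets are turned into paths, using the Ding--Seymour--Winkler theorem on hypergraph transversals \cite{DSW}.
\item Constellations are made ample, using a lemma from \cite{tw9} and a theorem on induced subdivisions \cite{dvorak,pinned}.
\item Ramsey's theorem makes an ample constellation ``mixed.''
\item A double induction, again using \cite{DSW}, makes a mixed constellation interrupted or zigzagged.
\item If the branch sets on both sides are ample paths, then Theorem~\ref{thm:grid} yields a wall.
\end{enumerate}

We replace (i)--(iv) by Lemma~\ref{lem:one} and the pigeonhole principle. The idea is to do the Ramsey step \emph{first}, for one arbitrary branch set $B$. After that, if we keep only well-spaced branch sets from the opposite side, then a path in $B$ that sees two of those we kept must see many of those we started with. This observation, statement \eqref{st:thin} below, gives in turn a path, ampleness, and the choice between interrupted and zigzagged. None of the results from \cite{tw9,DSW,dvorak,pinned} is needed.

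Several ideas are retained from \cite{CHS}: the coloring that leads to statement \eqref{st:mixed}, which is their mixed property; removing an extreme element of the linear order, as in (iv); treating the two sides one after the other; and stage (v), which is our Lemma~\ref{lem:wall}. We prove all of these in the form we need. The results we quote are Ramsey's theorem, Theorem~\ref{thm:grid}, and the following standard fact. The last two play the same roles here as in \cite{CHS}.

\begin{lemma}[Aboulker, Adler, Kim, Sintiari and Trotignon; see {\cite[Lemmas 3.4 and 3.6]{aboulker}}]\label{lem:aboulker}
For each $r\in\poi$ there is an integer $w=f_{\ref{lem:aboulker}}(r)\geq2$ such that every graph with $W_{w\times w}$ as an induced minor has a subdivision of $W_{r\times r}$, or the line graph of such a subdivision, as an induced subgraph.
\end{lemma}

Section~\ref{sec:one} deals with one branch set, Section~\ref{sec:side} with one side of the bipartition, and Section~\ref{sec:single} with both sides. The three theorems are deduced in Section~\ref{sec:finish}.

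\section{Inside one branch set}\label{sec:one}

We first adapt the three properties of constellations to a single path. Let $L$ be a path in a graph $G$, and let $A_1,\ldots,A_n$ be pairwise disjoint subsets of $V(G)\setminus L$. We say that $L$ is
\begin{itemize}
\item \textit{$d$-ample for $(A_1,\ldots,A_n)$} if no subpath of $L$ on at most $d$ vertices sees two of these sets (here their order is irrelevant);
\item \textit{interrupted for $(A_1,\ldots,A_n)$} if, whenever $i<j<k$, every subpath of $L$ that sees $A_i$ and $A_j$ also sees $A_k$;
\item \textit{$q$-zigzagged for $(A_1,\ldots,A_n)$} if, whenever $i<j$, every subpath of $L$ that sees $A_i$ and $A_j$ misses fewer than $q$ of $A_{i+1},\ldots,A_{j-1}$.
\end{itemize}
Each property is preserved when we pass to a subpath or to a subsequence.

\begin{theorem}[Ramsey \cite{ramsey}]\label{thm:ramsey}
For all $c,h,m\in\poi$ there is an integer $f_{\ref{thm:ramsey}}(c,h,m)\geq m$ such that, however the $h$-subsets of a set of this size are colored with at most $c$ colors, some $m$-subset has all its $h$-subsets of the same color.
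\end{theorem}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:one}
For all $h,n\in\poi$ with $n\geq\max\{3,h\}$ there exists $f_{\ref{lem:one}}=f_{\ref{lem:one}}(h,n)\in\poi$ with the following property. Let $d,q\in\poi_n$, and let $H$ be a graph on $\poi_h$ with $|i-j|\leq q+1$ for every edge $ij$. Let $B$ be a connected induced subgraph of a graph $G$, and let $\mca A$ be a set of $f_{\ref{lem:one}}$ pairwise disjoint subsets of $V(G)\setminus B$, each seen by $B$. Then there are distinct $A_1,\ldots,A_n\in\mca A$ for which one of the following holds.
\begin{enumerate}[\rm (a)]
\item For every edge $ij$ of $H$, some path in $B$ sees $A_i$ and $A_j$ and misses all other sets among $A_1,\ldots,A_h$.
\item Some vertex of $B$ sees all of $A_1,\ldots,A_n$.
\item Some path in $B$ sees all of $A_1,\ldots,A_n$, and is $d$-ample and interrupted for $(A_1,\ldots,A_n)$.
\item Some path in $B$ sees all of $A_1,\ldots,A_n$, and is $d$-ample and $q$-zigzagged for $(A_1,\ldots,A_n)$.
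\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_0=n$ and $k_p=k_{p-1}^3$ for $p\in\poi$, and let
$$f_{\ref{lem:one}}=f_{\ref{thm:ramsey}}(h^2,h,k_{4n+2}).$$
Assume that no choice of $A_1,\ldots,A_n$ satisfies (a) or (b). Fix any linear order $\prec$ on $\mca A$. Since (a) fails, we can color each $h$-subset $\{A_1\prec\cdots\prec A_h\}$ of $\mca A$ with an edge $ij$ of $H$ such that no path in $B$ sees $A_i$ and $A_j$ and misses the other $h-2$ sets. By Theorem~\ref{thm:ramsey}, there is a $k_{4n+2}$-subset $\mca S$ of $\mca A$ whose $h$-subsets all have the same color $ij$, where $i<j$.

\sta{\label{st:mixed} Let $X\prec Y$ be members of $\mca S$, and let $P$ be a path in $B$ that sees both. Then $P$ misses fewer than $n$ members of $\mca S$ before $X$, or fewer than $q$ between $X$ and $Y$, or fewer than $n$ after $Y$.}

Suppose not. We have $i-1\leq n$, $j-i-1\leq q$ and $h-j\leq n$. So, among the members of $\mca S$ missed by $P$, we can select $i-1$ before $X$, $j-i-1$ between $X$ and $Y$, and $h-j$ after $Y$. Together with $X$ and $Y$ they form an $h$-subset of $\mca S$ whose $i$th member is $X$ and whose $j$th member is $Y$. Because of $P$, its color cannot be $ij$. This proves \eqref{st:mixed}.

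\sta{\label{st:thin} For $k\geq n$, every $k^3$-subset $\mca Y$ of $\mca S$ has a $k$-subset $\mca Y^\circ$, containing neither the first nor the last member of $\mca Y$, such that every path in $B$ that sees two members of $\mca Y^\circ$ sees at least $k$ members of $\mca Y$.}

Let $\mca Y^\circ$ consist of the members of $\mca Y$ in positions $2k+1,\ 2(2k+1),\ \ldots,\ k(2k+1)$. As $k\geq3$, we have $k(2k+1)+2k\leq k^3$. Thus, for all $X\prec Y$ in $\mca Y^\circ$, there are at least $2k$ members of $\mca Y$ before $X$, at least $2k$ between $X$ and $Y$, and at least $2k$ after $Y$. By \eqref{st:mixed}, and since $q\leq n\leq k$, a path in $B$ that sees $X$ and $Y$ misses fewer than $k$ members of one of these three groups. This proves \eqref{st:thin}.

\sta{\label{st:ample} There are a path $L_{4n}$ in $B$ and a $k_{4n}$-subset $\mca Y_{4n}$ of $\mca S$ such that $L_{4n}$ sees every member of $\mca Y_{4n}$ and is $d$-ample for $\mca Y_{4n}$.}

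Since $B$ is connected, some path $L_{4n}$ in $B$ sees two members of $\mca S^\circ$. By \eqref{st:thin}, it sees every member of some $k_{4n+1}$-subset $\mca T$ of $\mca S$. Let $\mca Y_{4n}=\mca T^\circ$. If a subpath of $L_{4n}$ on at most $d$ vertices sees two members of $\mca T^\circ$, then by \eqref{st:thin} it sees at least $k_{4n}\geq dn$ members of $\mca T$. One of its vertices then sees $n$ of them, which is impossible because (b) fails. This proves \eqref{st:ample}.
\medskip

We now shrink the path and the family in $4n$ steps. For $p=4n,4n-1,\ldots,1$, suppose that we have a path $L_p$ in $B$ that sees every member of a $k_p$-subset $\mca Y_p$ of $\mca S$. Let $Z_p$ be the first member of $\mca Y_p$ if $p$ is odd, and the last member if $p$ is even.

\sta{\label{st:step} There are a subpath $L_{p-1}$ of $L_p$ and a $k_{p-1}$-subset $\mca Y_{p-1}$ of $\mca Y_p\setminus\{Z_p\}$, all of whose members are seen by $L_{p-1}$, such that either $L_{p-1}$ misses $Z_p$, or every subpath of $L_{p-1}$ that sees two members of $\mca Y_{p-1}$ sees $Z_p$.}

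If some subpath of $L_p$ sees two members of $\mca Y_p^\circ$ and misses $Z_p$, call it $L_{p-1}$. By \eqref{st:thin} it sees at least $k_{p-1}$ members of $\mca Y_p$, and we let $\mca Y_{p-1}$ consist of $k_{p-1}$ of them. If there is no such subpath, take $L_{p-1}=L_p$ and $\mca Y_{p-1}=\mca Y_p^\circ$. This proves \eqref{st:step}.
\medskip

The last path $L_0$ is $d$-ample for $\mca Y_{4n}$, and $\mca Y_{4n}$ includes both $\mca Y_0$ and the distinct sets $Z_1,\ldots,Z_{4n}$. The outcome depends on how many of the latter are seen by $L_0$.

Suppose that $L_0$ sees at least $n$ of them. Whenever $L_0$ sees $Z_p$, the second alternative of \eqref{st:step} holds for $p$. Since $Z_1,\ldots,Z_{p-1}\in\mca Y_{p-1}$, every subpath of $L_0$ that sees two of these sets also sees $Z_p$. So any $n$ of the sets $Z_p$ seen by $L_0$, listed by increasing index, satisfy (c).

Otherwise, $L_0$ misses at least $n$ of the $2n$ sets $Z_p$ with $p$ odd, and these precede all members of $\mca Y_0$. It also misses at least $n$ of the $2n$ sets $Z_p$ with $p$ even, and these follow all members of $\mca Y_0$. Hence, for a subpath of $L_0$ that sees two members $X\prec Y$ of $\mca Y_0$, only the middle alternative of \eqref{st:mixed} is possible. So the $n$ members of $\mca Y_0$, listed according to $\prec$, satisfy (d). This completes the proof of Lemma~\ref{lem:one}.
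\end{proof}

\section{From one branch set to one side}\label{sec:side}

An \textit{$n$-model} in $G$ is a pair $(\mca A,\mca B)$ of $n$-sets whose $2n$ members, the \textit{branch sets}, are pairwise disjoint connected induced subgraphs of $G$, such that two branch sets see each other exactly when one is in $\mca A$ and the other is in $\mca B$. Thus $K_{n,n}$ is an induced minor of $G$ if and only if $G$ has an $n$-model.

A graph has \textit{bandwidth at most $b$} if its vertices can be numbered $1,2,\ldots$ so that the ends of each edge differ by at most $b$. Numbering column by column shows that $W_{r\times r}$ has bandwidth at most $r$.

\begin{lemma}\label{lem:side}
For all $d,n,q\in\poi$ and every graph $H$ of bandwidth at most $q+1$, there is an integer $f_{\ref{lem:side}}=f_{\ref{lem:side}}(H,d,n,q)\geq n$ such that, for every $f_{\ref{lem:side}}$-model $(\mca A,\mca B)$ in a graph $G$, one of the following holds.
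\begin{enumerate}[\rm (a)]
\item $H$ is an induced minor of $G$. Moreover, if the members of $\mca A$ are singletons, then a proper subdivision of $H$ is an induced subgraph of $G$.
\item There is an $n$-model $(\{A_1,\ldots,A_n\},\mca L)$ in $G$ such that $A_1,\ldots,A_n\in\mca A$, the members of $\mca L$ are paths in distinct members of $\mca B$, and these paths are
\begin{itemize}
\item all singletons; or
\item all $d$-ample and interrupted for $(A_1,\ldots,A_n)$; or
\item all $d$-ample and $q$-zigzagged for $(A_1,\ldots,A_n)$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V(H)=\poi_h$, numbered so that $|i-j|\leq q+1$ for each edge $ij$. Increasing $n$ only strengthens (b), so we may assume that $n\geq\max\{3,d,h,q\}$. Let
$$N=f_{\ref{lem:one}}(h,n)\qquad\text{and}\qquad f_{\ref{lem:side}}=4n^2N^n.$$
Fix $N$ members of $\mca A$, and apply Lemma~\ref{lem:one} to them and to each $B\in\mca B$. There are at most $N^n$ possible sequences and four possible outcomes. Hence some $n^2$ members of $\mca B$ give the same sequence $(A_1,\ldots,A_n)$ and the same outcome. If this outcome is \ref{lem:one}(b), (c) or (d), then any $n$ of these members provide the paths required in \ref{lem:side}(b).

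Suppose that the outcome is \ref{lem:one}(a). As $|E(H)|\leq n^2$, there are paths $(P_{ij}:ij\in E(H))$ in distinct members of $\mca B$ such that $P_{ij}$ sees $A_i$ and $A_j$ and no other set among $A_1,\ldots,A_h$. Choose each $P_{ij}$ minimal with this property, and let $J$ be the subgraph induced by the union of these paths and $A_1,\ldots,A_h$. Contracting each $A_i$ and each $P_{ij}$ to a vertex turns $J$ into $H$ with every edge subdivided once, so $H$ is an induced minor of $G$. If the sets $A_i$ are singletons, then by minimality $A_i\cup P_{ij}\cup A_j$ is a path from $A_i$ to $A_j$, and so $J$ itself is a proper subdivision of $H$. Thus \ref{lem:side}(a) holds.
\end{proof}

\section{Obtaining singletons}\label{sec:single}

The next lemma is \cite[Theorem 9.4]{CHS}. We follow the proof given there, except that we bound the treewidth directly by the usual argument with the crosses of a grid.

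\begin{lemma}\label{lem:wall}
Let $r\geq2$ and $n\geq 2f_{\ref{thm:grid}}(r)+2$. Suppose that $G$ has an $n$-model in which every branch set is a path that is $2$-ample for the opposite side. Then $W_{r\times r}$ is an induced minor of $G$.
\end{lemma}

\begin{proof}
Let the model be $(\{A_1,\ldots,A_n\},\{B_1,\ldots,B_n\})$, and delete all vertices outside it. For every edge between $A_i$ and $B_j$, give both ends the label $(i,j)$. By $2$-ampleness, no vertex gets two labels, and adjacent labeled vertices of one branch set have the same label. Adjacent vertices of different branch sets have the same label by construction. An unlabeled vertex has all its neighbors in its own branch set, so it has degree at most two.

Obtain $G'$ by contracting all edges with both ends labeled; the labels pass to $G'$. In $G'$, the labeled vertices form a stable set and all other vertices have degree at most two. Hence:

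\sta{\label{st:degree} Every edge of $G'$ has an end of degree at most two.}

We also have:

\sta{\label{st:tw} $\tw(G')\geq n/2-1\geq f_{\ref{thm:grid}}(r)$.}

Let $C_i$ be the image of $A_i\cup B_i$ in $G'$. The sets $C_1,\ldots,C_n$ are connected, and any two of them, say $C_i$ and $C_j$, share a vertex labeled $(i,j)$. By the Helly property of subtrees, every tree decomposition of $G'$ has a bag that meets all of them. A vertex labeled $(i,j)$ lies in none of these sets other than $C_i$ and $C_j$, and an unlabeled vertex lies in only one. So that bag has at least $n/2$ vertices. This proves \eqref{st:tw}.
\medskip

By Theorem~\ref{thm:grid}, some subgraph $W$ of $G'$ is a subdivision of $W_{r\times r}$. Since $W$ has minimum degree two, an edge of $E(G')\setminus E(W)$ with both ends in $W$ would violate \eqref{st:degree}. So $W$ is an induced subgraph of $G'$, and $W_{r\times r}$ is an induced minor of $G$.
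\end{proof}

\begin{lemma}\label{lem:single}
For all $n,r\in\poi$ with $r\geq2$ there exists $f_{\ref{lem:single}}=f_{\ref{lem:single}}(n,r)\in\poi$ such that every graph $G$ with an $f_{\ref{lem:single}}$-model has either $W_{r\times r}$ as an induced minor, or an $n$-model in which one side consists of singletons.
\end{lemma}

\begin{proof}
We may assume that $n\geq2f_{\ref{thm:grid}}(r)+2$. Let
$$m=f_{\ref{lem:side}}(W_{r\times r},2,n,r)\qquad\text{and}\qquad f_{\ref{lem:single}}=f_{\ref{lem:side}}(W_{r\times r},2,m,r).$$
Suppose that $G$ has an $f_{\ref{lem:single}}$-model but satisfies neither conclusion. Since $m\geq n$, Lemma~\ref{lem:side} gives an $m$-model $(\mca A_1,\mca B_1)$ in which the members of $\mca B_1$ are paths that are $2$-ample for $\mca A_1$. Applied to $(\mca B_1,\mca A_1)$, the same lemma gives an $n$-model $(\mca B_2,\mca A_2)$ with $\mca B_2\subseteq\mca B_1$, in which the members of $\mca A_2$ are paths that are $2$-ample for $\mca B_2$. The members of $\mca A_2$ lie in distinct members of $\mca A_1$, so the members of $\mca B_2$ are also $2$-ample for $\mca A_2$. Now Lemma~\ref{lem:wall} gives a contradiction.
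\end{proof}

\section{Finishing the proof of Theorem~\ref{thm:main}}\label{sec:finish}

It remains to read Lemma~\ref{lem:side} in the language of constellations. The interior of a $\mf c$-route from $x$ to $y$ with $e$ edges is a subpath of a member of $\mca L_{\mf c}$ that has $e-1$ vertices and sees both $x$ and $y$. Comparing the definitions in Sections~\ref{sec:statement} and~\ref{sec:one}, we obtain:

\begin{observation}\label{obs:read}
Suppose that \ref{lem:side}{\rm(b)} holds and that $A_1,\ldots,A_n$ are singletons. For $a,b\in\poi_n$, any $a$ of these singletons and any $b$ members of $\mca L$ induce an $(a,b)$-constellation. In the three cases of \ref{lem:side}{\rm(b)}, this constellation is, respectively, $K_{a,b}$; $d$-ample and interrupted; $d$-ample and $q$-zigzagged.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r=1$, then any edge satisfies (a), so assume that $r\geq2$. Let
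$$n=\max\{l,l',r,s,s'\},\qquad m=f_{\ref{lem:side}}(W_{r\times r},d,n,r),\qquad f_{\ref{thm:main}}=f_{\ref{lem:single}}(m,f_{\ref{lem:aboulker}}(r)).$$
By Lemmas~\ref{lem:single} and~\ref{lem:aboulker}, either \ref{thm:main}(a) holds or $G$ has an $m$-model $(\mca A,\mca B)$ in which $\mca A$ consists of singletons. Apply Lemma~\ref{lem:side} to this model with $H=W_{r\times r}$ and $q=r$. Outcome \ref{lem:side}(a) gives an induced subdivision of $W_{r\times r}$, and hence \ref{thm:main}(a). By Observation~\ref{obs:read}, the three cases of \ref{lem:side}(b) give \ref{thm:main}(a), (b) and (c), respectively.
\end{proof}

The other two theorems follow in the same way.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We may assume that $r\geq2$. Let $m=f_{\ref{lem:side}}(W_{r\times r},1,\max\{l,s\},r)$ and $f_{\ref{thm:first}}=f_{\ref{lem:single}}(m,r)$. If $W_{r\times r}$ is not an induced minor of $G$, then Lemma~\ref{lem:single} gives an $m$-model $(\mca A,\mca B)$ in which $\mca A$ consists of singletons, and \ref{lem:side}(b) holds for this model. By Observation~\ref{obs:read}, there is an $(s,l)$-constellation in $G$.
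\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The graph $K_{2t+2}$ has bandwidth $2t+1$, so we may set
$$f_{\ref{thm:second}}=f_{\ref{lem:side}}(K_{2t+2},d,\max\{l,l',r,s,s'\},2t).$$
Apply Lemma~\ref{lem:side} to the model $(\{\{x\}:x\in S_{\mf c}\},\mca L_{\mf c})$ in $\mf c$. Outcome \ref{lem:side}(a) gives \ref{thm:second}(a). Under \ref{lem:side}(b), the constellations of Observation~\ref{obs:read} sit in $\mf c$, and the three cases give \ref{thm:second}(a), (b) and (c), respectively.
\end{proof}

\end{document}
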